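\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ath}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Resonances of 1D massless Dirac operators]{Sharp estimates and a characterization for resonances of 1D massless Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on the resonances of massless Dirac operators on the line with compactly supported $L^2$ potentials:
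1) a Lieb--Thirring type inequality with optimal constant,
2) a necessary and sufficient condition for a sequence to consist of resonances, with a formula for the least length of the support,
3) optimality of the remainder $o(r)$ in the asymptotics of the counting function.
We also obtain the corresponding characterization for Schr\"odinger operators on the half-line, which answers a question of Belov and Gubkin.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be the self-adjoint operator in $L^2(\R,\C^2)$ defined by
$$
H=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}0&q\\ \ol q&0\end{pmatrix}.
$$
We work under the hypothesis used in \cite{IK}.

\smallskip
\noindent{\bf Condition A.} {\it $q\in L^2(\R)$, and the smallest interval containing its support is $[0,\gamma]$, $\gamma>0$.}
\smallskip

Let $\psi^+(x,\lambda)$ be the solution of $H\psi^+=\lambda\psi^+$ that equals $(e^{i\lambda x},0)^{\rm T}$ for $x>\gamma$. The function $a(\lambda)=\psi_1^+(0,\lambda)$ is entire and has no zeros in $\ol\C_+$. Its zeros are the \emph{resonances}. We write $\Res(q)$ for the sequence of resonances, repeated according to multiplicity. It does not change when $q$ is translated. Let $\cN(r)$ be the number of resonances of modulus at most $r$.

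We first recall what is known. For Schr\"odinger operators the asymptotics of the counting function are due to Zworski \cite{Z}; see also \cite{F}. Iantchenko and Korotyaev \cite{IK} proved for $H$ that
\begin{equation}\label{weyl}
\cN(r)=\frac{2\gamma}{\pi}r+o(r),\qquad r\to\infty .
\end{equation}
Under the extra assumption $q'\in L^1$ they also found a logarithmic forbidden domain. Korotyaev \cite{K14} estimated the sums $\sum|\lambda_n-i|^{-p}$, $p>1$, in terms of $q$. Korotyaev and Mokeev \cite{KM} described the class of all functions $a$, and showed that under Condition A every horizontal strip contains finitely many resonances. For recent work on Schr\"odinger resonances in logarithmic regions see \cite{CC,C}.

In the converse direction, Belov and Gubkin \cite{BG} asked which sequences are contained in the resonance set of a half-line Schr\"odinger operator with compactly supported potential. They proved that this holds for Blaschke sequences in an angle $\{-\Im z\ge C|\operatorname{Re}z|\}$. They also proved it for sequences in $\{-\Im z\ge C|z|^\beta\}$ with counting function $O(r^\alpha)$, $\alpha<\beta$. All these sequences have density zero.

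Our goal is to find all the restrictions on the location of resonances. We begin with an estimate that needs no smoothness of $q$.

\begin{theorem}\label{T1}
Let $q$ satisfy Condition A and let $\Res(q)=(\lambda_n)$. Then
\begin{equation}\label{LT}
\sum_{n}\log\frac1{1-e^{2\gamma\Im\lambda_n}}\le\int_0^\gamma\Big|x-\frac\gamma2\Big|\,|q(x)|^2dx\le\frac\gamma2\|q\|_2^2 .
\end{equation}
The estimate is optimal. Namely, if $\Phi\ge0$ is continuous on $(0,1)$ and $\sum\Phi(e^{2\gamma\Im\lambda_n})\le\frac\gamma2\|q\|_2^2$ for all such $q$, then $\Phi(s)\le-\log(1-s)$ for every $s$.
\end{theorem}

\noindent{\bf Remark.} Let $\mathcal E$ denote the integral in \eqref{LT}. The domain $2\gamma\Im\lambda>\log(1-e^{-\mathcal E})$ contains no resonances, and at most $\mathcal Ee^{2\gamma h}$ resonances satisfy $\Im\lambda\ge-h$. This is a quantitative form of the finiteness statement in \cite[Theorem 2.8]{KM}.
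\smallskip

Below, $\Lambda=(\lambda_n)$ is a nonempty sequence in $\C_-$ without finite accumulation points. Repetitions are allowed, and inclusions and zeros are understood with multiplicities. Put
$$
P_\Lambda(x)=\sum_n\frac{|\Im\lambda_n|}{|x-\lambda_n|^2},\qquad D(\Lambda)=\limsup_{x\in\R,\ |x|\to\infty}P_\Lambda(x),
$$
$$
\sigma(\Lambda)=\inf\Big\{c>0:\ \sum_ne^{2c\Im\lambda_n}<\infty\Big\}.
$$
If $D(\Lambda)<\infty$, then the points $\ol\lambda_n$ are the zeros of a Blaschke product $B$ in $\C_+$. In this case let $\tau(\Lambda)$ be the infimum of all $t>0$ such that
\begin{equation}\label{tau}
\int_\R|B(x)-\beta(x)|\,dx<\infty
\end{equation}
for some entire $\beta$ of exponential type at most $t$ that is bounded on $\R$. Finally, let $\gamma_*(\Lambda)$ be the infimum of all $\gamma$ such that $\Lambda\subset\Res(q)$ for some $q$ satisfying Condition A. Our main result is the following.

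\begin{theorem}\label{T2}
i) A compactly supported $q\in L^2(\R)$ with $\Lambda\subset\Res(q)$ exists if and only if $D=D(\Lambda)<\infty$ and $\sigma=\sigma(\Lambda)<\infty$.

ii) In this case $\gamma_*(\Lambda)=\tau(\Lambda)/2$. For every $\gamma>\gamma_*(\Lambda)$ the potential can be chosen to satisfy Condition A with this $\gamma$.

iii) In the same case,
\begin{equation}\label{bounds}
\max\{D,\sigma\}\le\gamma_*(\Lambda)\le\inf_{0<\theta<1}\frac{\sigma+D\ath\theta}{\theta}.
\end{equation}
In particular, $\gamma_*=D$ if $\sigma=0$, and $\gamma_*=\sigma$ if $D=0$. For any given $D,\sigma>0$ the upper bound is attained by some $\Lambda$.
\end{theorem}

\noindent{\bf Remark.} 1) The sequence $\Lambda$ may contain almost all the resonances. For example, $\lambda_n=\pi n/\gamma_0-i|n|^{1/2}$, $n\in\Z\setminus\{0\}$, has $D=\gamma_0$ and $\sigma=0$. Thus for any $\gamma>\gamma_0$ it is the fraction $\gamma_0/\gamma$ of a resonance set.

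2) The theorem leaves undecided only the value $\gamma=\gamma_*$. Both answers occur there, and the answer can change when one point is added to $\Lambda$; see the end of Section \ref{S5}.
\smallskip

For the counting function and the forbidden domain this has the following consequences.

\begin{corollary}\label{C3}
Fix $\gamma>0$, and let all potentials satisfy Condition A.

i) For every $q$, the disc $|\lambda-x+i\rho|\le\rho$ contains at most $(2\gamma+o(1))\rho$ resonances as $x\to\pm\infty$, uniformly in $\rho>0$. The constant $2\gamma$ is optimal.

ii) For every positive continuous $\omega(r)=o(r)$ there is $q$ such that
$$
\limsup_{r\to\infty}\frac{|\cN(r)-2\gamma r/\pi|}{\omega(r)}=\infty .
$$

iii) For every function $h(r)\to+\infty$ there is $q$ with infinitely many resonances in $\{|\Im\lambda|\le h(|\lambda|)\}$.
\end{corollary}

Our last theorem concerns the operator $-d^2/dx^2+p$ on $\R_+$ with the Dirichlet condition. Its resonances are the zeros of the Jost function in $\C_-$.

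\begin{theorem}\label{T4}
The sequence $\Lambda$ is contained in the resonance set of $-d^2/dx^2+p$ for some real compactly supported $p\in L^1(\R_+)$ if and only if
\begin{equation}\label{gap}
D(\Lambda)<\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{|\Im\lambda_n|}{\log|\lambda_n|}>0 .
\end{equation}
Suppose also that $\Lambda$ is symmetric about the imaginary axis and that the lower limit is $+\infty$. Then $D(\Lambda)$ is the infimum of all $\gamma$ for which $p$ can be supported in $[0,\gamma]$.
\end{theorem}

\noindent{\bf Remark.} For finite $\Lambda$ the lower limit is taken to be $+\infty$. The necessity of \eqref{gap} is known, see \cite{H,BBP} and \cite[Lemma 6.1]{BG}; the sufficiency is new. In both existence theorems of \cite{BG} we have $\sum|\Im\lambda_n|^{-1}<\infty$, so they are special cases with $D=0$.
\smallskip

The paper is arranged as follows. Section \ref{S2} reduces the problem to one about entire functions. In Section \ref{S3} we prove Theorem \ref{T1} by combining a discrete Lax--Phillips semigroup \cite{LP} with a determinant formula of Schur \cite{S}. Section \ref{S4} contains estimates of Blaschke products, and Section \ref{S5} the proofs of Theorem \ref{T2} and Corollary \ref{C3}. Interpolation by means of contour integrals is also the method of \cite{BG}. The idea of treating a zero set through a Toeplitz equation for its Blaschke product comes from \cite{MP}. Theorem \ref{T4} is proved in Section \ref{S6}.

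\section{Entire functions of exponential type}\label{S2}

We write $f^*(z)=\ol{f(\ol z)}$, and ``type'' means exponential type. The spectrum of $f$ is the support of $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. Hardy spaces refer to $\C_+$. A bounded function on $\R$ belongs to $H^\infty$ exactly when its spectrum lies in $[0,\infty)$. It extends to an entire function of type at most $t$ exactly when its spectrum lies in $[-t,t]$. We also use two classical theorems.
\begin{itemize}
\item (Titchmarsh) For functions with compact spectra, the convex hulls of the spectra add under multiplication.
\item (Fej\'er--Riesz--Akhiezer, \cite[Section 7.5]{Bo}) An entire function of type at most $2\gamma$ that is nonnegative and bounded on $\R$ equals $b_0b_0^*$ for some entire $b_0$ of type at most $\gamma$.
\end{itemize}

We need the following facts from \cite[Theorems 2.1 and 2.2]{KM}, where the potential differs from ours by a factor $i$. Under Condition A,
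\begin{equation}\label{ab}
a(\lambda)=1+\int_0^\gamma g_0(s)e^{2i\lambda s}ds,\qquad aa^*=1+bb^*,\qquad b(\lambda)=\int_0^\gamma g(s)e^{2i\lambda s}ds,
\end{equation}
where $g_0$ and $g$ satisfy Condition A. Moreover, $q\mapsto g$ is a homeomorphism, in the $L^2$ metric, of the set of all functions satisfying Condition A onto itself. The standard identity
\begin{equation}\label{pl}
\pi\|q\|_2^2=\int_\R\log(1+|b(x)|^2)\,dx
\end{equation}
holds for smooth $q$ (see \cite{FT,IK}), and hence for all $q$ by continuity.

By \cite{IK} we have $a(\lambda)=a(0)e^{i\gamma\lambda}\lim_{r\to\infty}\prod_{|\lambda_n|\le r}(1-\lambda/\lambda_n)$. Therefore $\Im(a'/a)=\gamma-P_{\Res(q)}$ on $\R$. By \eqref{ab}, $a(x)\to1$ and $a'(x)\to0$ as $x\to\pm\infty$. Thus
\begin{equation}\label{Plim}
\lim_{x\to\pm\infty}P_{\Res(q)}(x)=\gamma .
\end{equation}

\noindent{\bf Definition.} {\it $\cM(\gamma)$ is the set of entire functions $F$ of type at most $2\gamma$ such that $F\ge1$ on $\R$ and $F-1\in L^1(\R)$.}
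\smallskip

These functions are bounded on $\R$ and satisfy $F=F^*$. Clearly $\cM(\gamma_1)\cM(\gamma_2)\subset\cM(\gamma_1+\gamma_2)$. By \eqref{ab}, $aa^*\in\cM(\gamma)$, and the zeros of $aa^*$ in $\C_-$ are precisely the resonances.

\begin{lemma}\label{Lreal}
i) If $F\in\cM(\gamma)$ has type exactly $2\gamma>0$, then $F=aa^*$ for some $q$ satisfying Condition A.

ii) If $F\in\cM(\gamma_0)$ vanishes on $\Lambda$ and $\gamma>\gamma_0$, then $\Lambda\subset\Res(q)$ for some $q$ satisfying Condition A.

iii) If $\Lambda$ is finite and $\ve>0$, then some $F\in\cM(\ve)$ with $F(x)-1=O(x^{-2})$ vanishes on $\Lambda$.
\end{lemma}

\begin{proof}
i) Write $F-1=b_0b_0^*$, where $b_0\in L^2(\R)$ has spectrum in $[-\gamma,\gamma]$. This spectrum lies in no shorter interval, since $F$ has type $2\gamma$. Hence $b=e^{i\gamma z}b_0$ has the form \eqref{ab} with $g$ satisfying Condition A, and so it comes from a potential.

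ii) Let $2\gamma_1$ be the type of $F$. Apply i) to $F(z)\big(1+z^{-2}\sin^2(\gamma-\gamma_1)z\big)$, which has type exactly $2\gamma$.

iii) For a single point $\lambda$, put $b(z)=(c_1+c_2z)z^{-2}\sin^2\delta z$ with $c_1,c_2$ chosen so that $b(\lambda)=1$ and $b(\ol\lambda)=-1$. Then $1+bb^*\in\cM(2\delta)$ vanishes at $\lambda$. In general, multiply such functions, taking $\delta$ small.
\end{proof}

\section{Estimates of resonances}\label{S3}

We first prove a discrete version of \eqref{LT}. Let $n$ be even and let $|\alpha_k|<1$ for $0\le k\le n$. Define
$$
M_k(z)=\begin{pmatrix}1&\alpha_kz^{-k}\\ \ol\alpha_kz^k&1\end{pmatrix},\qquad A(z)=\big(M_n(z)\cdots M_0(z)\big)_{22}.
$$
Then
\begin{equation}\label{A}
A(z)=1+\sum_{m\ge1}\ \sum_{k_1<\dots<k_{2m}}\ \prod_{j=1}^m\alpha_{k_{2j-1}}\ol\alpha_{k_{2j}}z^{k_{2j}-k_{2j-1}}
\end{equation}
is a polynomial of degree at most $n$. We write it as $A(z)=\prod_{j=1}^n(1-w_jz)$.

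\begin{lemma}\label{Ldisc}
All $|w_j|\le1$, and
$$
\prod_{j=1}^n(1-|w_j|^n)\ge\prod_{k=0}^n(1-|\alpha_k|^2)^{|k-n/2|}.
$$
\end{lemma}

\begin{proof}
By continuity we may assume that the $w_j$ are distinct and nonzero. Indeed, this fails only on the zero set of a polynomial in $\alpha_k,\ol\alpha_k$. That polynomial is nontrivial, because $\alpha_0=\alpha_n=1/2$, with the other $\alpha_k$ zero, gives $A=1+z^n/4$.

Set $\alpha_k=0$ for $k\notin[0,n]$ and $\rho_k=(1-|\alpha_k|^2)^{1/2}$. Define a unitary operator $W:(u,v)\mapsto(u',v')$ in $\ell^2(\Z)\oplus\ell^2(\Z)$ by
$$
u'(k+1)=\rho_ku(k)+\alpha_kv(k),\qquad v'(k-1)=-\ol\alpha_ku(k)+\rho_kv(k).
$$
Split the space into three coordinate subspaces:
$$
\begin{aligned}
\cX_-&:\quad u(k),\ k\le0,\quad\text{and}\quad v(k),\ k\ge n;\\
\cX_0&:\quad u(1),\dots,u(n)\quad\text{and}\quad v(0),\dots,v(n-1);\\
\cX_+&:\quad u(k),\ k>n,\quad\text{and}\quad v(k),\ k<0 .
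\end{aligned}
$$
Both $\cX_+$ and $\cX_0\oplus\cX_+$ are invariant under $W$. So if $U$ is the compression of $W$ to $\cX_0$, then $Z=U^n$ is the compression of $W^n$.

\emph{Step 1: the eigenvalues of $U$.} Let $\mu^2=w_j$. Define vectors $g(k)\in\C^2$ by $g(0)=(0,1)^{\rm T}$ and $g(k+1)=\rho_k^{-1}M_k(\mu^{-2})g(k)$. Put
$$
u(k)=\mu^{-k}g_1(k),\qquad v(k-1)=\mu^{k-1}g_2(k),\qquad 0\le k\le n+1.
$$
Then $u(0)=0$ and $v(0)\ne0$. Also $v(n)=0$, since $A(\mu^{-2})=0$. The recursion is equivalent to
$$
\mu u(k+1)=\rho_ku(k)+\alpha_kv(k),\qquad \mu v(k-1)=-\ol\alpha_ku(k)+\rho_kv(k),\qquad0\le k\le n.
$$
Hence the $2n$ distinct numbers $\pm\sqrt{w_j}$ are all the eigenvalues of the contraction $U$. In particular $|w_j|\le1$. Take an orthonormal basis $(e_l)$ in which $Z$ is triangular. Hadamard's inequality for the matrix $I-Z^*Z\ge0$ gives
\begin{equation}\label{had}
\det(I-Z^*Z)\le\prod_l(1-\|Ze_l\|^2)\le\prod_{j=1}^n(1-|w_j|^n)^2 .
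\end{equation}

\emph{Step 2: reduction to reflected waves.} Let $Y_L$ be spanned by the coordinates $v(-n),\dots,v(-1)$, and $Y_R$ by $u(n+1),\dots,u(2n)$. Let $\Pi$ be the projection onto $Y=Y_L\oplus Y_R$, and put
$$
O=\Pi W^n|_{\cX_0},\qquad T=\Pi W^n|_{\cX_-}.
$$
We have $W^n\cX_0\subset\cX_0\oplus Y$ and $W^n\cX_+\perp Y$. Unitarity therefore gives $I-Z^*Z=O^*O$ and $OO^*=I-TT^*$. Since $\dim Y=\dim\cX_0$,
$$
\det(I-Z^*Z)=\det(I-TT^*).
$$
In $n$ steps a wave starting at $u(k)$, $k\le0$, cannot reach $Y_R$. Likewise a wave starting at $v(k)$, $k\ge n$, cannot reach $Y_L$. Thus $T=T_L\oplus T_R$, where $T_L$ maps the $u$-part of $\cX_-$ to $Y_L$.

\emph{Step 3: the determinant.} Suppose that the coefficients $\alpha_j$, $j<k$, are replaced by zero, and that we start from $u(k)=1$ with all other coordinates zero. Then $v(k-1)$ vanishes at even times. Call its value at time $2l+1$ the $l$-th coefficient of a power series $f_k(z)$. Summing over the returns to the site $k$, we get
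$$
f_k=-\ol\alpha_k+\frac{\rho_k^2zf_{k+1}}{1-\alpha_kzf_{k+1}}=\frac{zf_{k+1}-\ol\alpha_k}{1-\alpha_kzf_{k+1}} .
$$
Let $T_m(f)$ be the lower triangular $m\times m$ Toeplitz matrix of the coefficients of $f$, and put $\Delta_m(f)=\det(I-T_m(f)T_m(f)^*)$, $\Delta_0=1$. The matrix $N=T_m(zf_{k+1})$ is nilpotent, and
$$
I-T_m(f_k)T_m(f_k)^*=\rho_k^2(I-\alpha_kN)^{-1}(I-NN^*)(I-\ol\alpha_kN^*)^{-1}.
$$
So $\Delta_m(f_k)=\rho_k^{2m}\Delta_{m-1}(f_{k+1})$. This yields Schur's formula $\Delta_m(f_0)=\prod_{k<m}\rho_k^{2(m-k)}$.

For $i\ge0$ and $0\le j<n$, consider the entry of $T_L$ from $u(-i)$ to $v(j-n)$. It is the $l$-th coefficient of $f_0$ if $j-i=2l\ge0$, and zero otherwise. Apart from zero columns, $T_L$ thus consists of two copies of $T_{n/2}(f_0)$, and
$$
\det(I-T_LT_L^*)=\prod_{k<n/2}(1-|\alpha_k|^2)^{n-2k}.
$$
The reflection $k\mapsto n-k$, $u\leftrightarrow v$ gives the analogous formula for $T_R$. Hence $\det(I-Z^*Z)=\prod_k(1-|\alpha_k|^2)^{|2k-n|}$, and \eqref{had} completes the proof.
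\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The iteration series for $a$ is (see \cite[Section 3]{IK})
$$
a(\lambda)=1+\sum_{m\ge1}\int_{t_1<\dots<t_{2m}}\prod_{j=1}^mq(t_{2j-1})\ol q(t_{2j})e^{2i\lambda(t_{2j}-t_{2j-1})}dt .
$$
Let $n$ be large and even. Put $\delta=\gamma/n$, $I_k=[k\delta-\delta/2,k\delta+\delta/2)$ and $\alpha_k=\int_{I_k}q$. By \eqref{A}, $A(e^{2i\lambda\delta})$ arises from this series by two changes. We omit the points for which two of the $t_j$ lie in the same $I_k$, and in the exponent we round each $t_j$ to the center of its interval. The integrands are bounded by $e^{2\gamma|\Im\lambda|}\prod|q(t_j)|$. Hence $A(e^{2i\lambda\delta})\to a(\lambda)$ locally uniformly as $n\to\infty$.

Fix $\lambda_1,\dots,\lambda_N$. By Hurwitz's theorem they are limits of zeros $\mu_1,\dots,\mu_N$ of $A(e^{2i\lambda\delta})$, counted with multiplicity. For small $\delta$ the numbers $e^{-2i\mu_j\delta}$ are $N$ of the numbers $w_j$, and $|e^{-2i\mu_j\delta}|^n=e^{2\gamma\Im\mu_j}$. Since $|\alpha_k|^2\le\delta\int_{I_k}|q|^2$, Lemma \ref{Ldisc} gives
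$$
\sum_{j=1}^N\log\frac1{1-e^{2\gamma\Im\mu_j}}\le(1+o(1))\sum_{k=0}^n\Big|k\delta-\frac\gamma2\Big|\int_{I_k}|q|^2 .
$$
Letting $n\to\infty$ and then $N\to\infty$, we obtain \eqref{LT}.

We turn to optimality. For real $\beta$ put
$$
s(\beta)=\frac{\sqrt{1+\beta^2}-1}{\sqrt{1+\beta^2}+1},\qquad L(\beta)=-\log(1-s(\beta))=\frac1{2\pi}\int_0^\pi\log(1+\beta^2\cos^2\varphi)\,d\varphi .
$$
Now let $\beta\in L^2(\R)$ be a nonzero real function whose spectrum has convex hull $[-c,c]$. For small $\ve>0$ set
$$
\gamma_\ve=\gamma-c\ve,\qquad F_\ve(z)=1+\beta(\ve z)^2\cos^2\gamma_\ve z .
$$
By Lemma \ref{Lreal} i), $F_\ve=aa^*$ for a potential $q_\ve$ satisfying Condition A. Identity \eqref{pl} and averaging over the fast oscillation give
$$
\lim_{\ve\to0}\ve\,\frac\gamma2\|q_\ve\|_2^2=\frac\gamma\pi\int_\R L(\beta(u))\,du .
$$

Put $x_k=\pi(k+\frac12)/\gamma_\ve$. If $\ve\to0$ and $\ve x_k\to u$, then $F_\ve(x_k+w)\to1+\beta(u)^2\sin^2\gamma w$ locally uniformly in $w$. When $\beta(u)\ne0$, the limit vanishes at $w=-iy$, where $e^{-2\gamma y}=s(\beta(u))$. So, uniformly for $\ve x_k$ in a compact subset of $\{\beta\ne0\}$, there is a resonance $x_k-iy_k+o(1)$ with $e^{-2\gamma y_k}=s(\beta(\ve x_k))$. Different $k$ give different resonances. Passing to the limit in the Riemann sums, we get from the hypothesis on $\Phi$ that
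$$
\int_{\{\beta\ne0\}}\Phi(s(\beta(u)))\,du\le\int_\R L(\beta(u))\,du .
$$
Finally, let $\beta$ tend to $\beta_0\mathbf 1_{[0,1]}$, $\beta_0>0$, in $L^2$ and almost everywhere. The right side converges, because $L$ is a Lipschitz function of $\beta^2$. Fatou's lemma gives $\Phi(s(\beta_0))\le-\log(1-s(\beta_0))$, and $s(\beta_0)$ is an arbitrary point of $(0,1)$.
\end{proof}

\section{Estimates of Blaschke products}\label{S4}

In this section $D=D(\Lambda)$ and $\sigma=\sigma(\Lambda)$ are finite, and $P=P_\Lambda$. The product $B$ is meromorphic in $\C$, and $|1/B|\le1$ in $\ol\C_-$. On $\R$ we have $1/B=\ol B$ and $B'=2iPB$. The function $d(x)=\dist(x,\Lambda)$ is positive and $1$-Lipschitz. Since $\sigma<\infty$, it tends to infinity as $x\to\pm\infty$.

\begin{lemma}\label{LB}
Let $0<\theta<1$, $z=x+iy$ and $0\le y\le\theta d(x)$. Then
\begin{equation}\label{Blow}
\Big|\frac{e^{itz}}{B(z)}\Big|\le\exp\Big(-y\Big(t-2P(x)\frac{\ath\theta}\theta\Big)\Big),\qquad t>0.
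\end{equation}
\end{lemma}

\begin{proof}
Put $c_n=|\Im\lambda_n|/|x-\lambda_n|\le1$ and $s_n=y/|x-\lambda_n|\le\theta$. Using the convexity of $\ath$ on $[0,1)$ twice, we get
$$
\log\Big|\frac{z-\lambda_n}{z-\ol\lambda_n}\Big|=\ath\frac{2c_ns_n}{1+s_n^2}\le2c_n\ath s_n\le2c_ns_n\frac{\ath\theta}\theta .
$$
It remains to note that $\sum c_ns_n=yP(x)$.
\end{proof}

For $t,\ve>0$ we use the de la Vall\'ee Poussin kernel
$$
V(w)=\frac{\cos tw-\cos(t+\ve)w}{\pi\ve w^2}.
$$
Its Fourier transform equals $1$ on $[-t,t]$ and vanishes outside $[-t-\ve,t+\ve]$.

\begin{lemma}\label{Lcont}
Let $\Gamma$ be the graph of a Lipschitz function with positive infimum. Suppose that $e^{itz}/B(z)$ is analytic and bounded on the closed region between $\R$ and $\Gamma$. Then
\begin{equation}\label{cont}
|\ol B(x)-(V*\ol B)(x)|\le\frac1{\pi\ve}\int_\Gamma\Big|\frac{e^{itz}}{B(z)}\Big|\frac{|dz|}{|z-x|^2},\qquad x\in\R .
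\end{equation}
\end{lemma}

\begin{proof}
We have $V(w)=K(w)+K(-w)$, where
$$
K(w)=\frac{e^{itw}-e^{i(t+\ve)w}}{2\pi\ve w^2},\qquad|K(w)|\le\frac{|e^{itw}|}{\pi\ve|w|^2}\quad\text{for }\Im w\ge0 .
$$
The only pole of $K$ is the simple pole at $0$, with residue $1/(2\pi i)$. In the integral $(V*\ol B)(x)=\int_\R V(z-x)B(z)^{-1}dz$, move the contour to the line $\Im z=-1$. The term with $K(x-z)$ then vanishes, as we see by closing the contour downwards. In the term with $K(z-x)$, move the contour up to $\Gamma$. The vertical sides contribute nothing in the limit, because the integrand is $O(|z-x|^{-2})$. The pole at $z=x$ contributes $1/B(x)$. Thus
$$
(V*\ol B)(x)-\ol B(x)=\int_\Gamma\frac{K(z-x)}{B(z)}\,dz,
$$
which implies \eqref{cont}.
\end{proof}

\begin{lemma}\label{Ltau}
We have
$$
D\le\frac{\tau(\Lambda)}2\le\inf_{0<\theta<1}\frac{\sigma+D\ath\theta}\theta .
$$
Deleting finitely many points from $\Lambda$ does not increase $\tau$.
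\end{lemma}

\begin{proof}
For the upper bound, fix $\theta$, $\sigma_1>\sigma$ and $t$ with $t\theta>2\sigma_1+2D\ath\theta$. Let $\Gamma$ be the graph of $\theta d$. By \eqref{Blow}, Lemma \ref{Lcont} applies, and $|e^{itz}/B(z)|\le Ce^{-2\sigma_1d(x)}$ for $z=x+iy\in\Gamma$. Choose $\eta\in(0,1)$ with $\sigma_1(1-\eta)>\sigma$. Since
$$
|x-\lambda_n|\ge(1-\eta)|\Im\lambda_n|+\eta|x-\operatorname{Re}\lambda_n|,
$$
we have
$$
\int_\R e^{-2\sigma_1d(x)}dx\le\sum_n\int_\R e^{-2\sigma_1|x-\lambda_n|}dx\le\frac1{\sigma_1\eta}\sum_ne^{2\sigma_1(1-\eta)\Im\lambda_n}<\infty .
$$
Integrating \eqref{cont} in $x$, we find $B-V*B\in L^1$. Hence $\tau\le t+\ve$ for every $\ve>0$, which gives the upper bound.

For the lower bound, suppose that \eqref{tau} holds with $\beta$ of type $t<2D$. Take a Schwartz function $\varphi$ with $\hat\varphi(2D)=1$ and $\hat\varphi=0$ near $[-t,t]$. Then $\varphi*B=\varphi*(B-\beta)$ tends to zero at infinity. Choose $|x_j|\to\infty$ with $P(x_j)\to D$. Since $d(x_j)\to\infty$, we have $P(x_j+s)/P(x_j)\to1$ locally uniformly in $s$. Therefore $B(x_j+s)/B(x_j)\to e^{2iDs}$. Dominated convergence gives $|(\varphi*B)(x_j)|\to|\hat\varphi(2D)|=1$, a contradiction.

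Deleting finitely many points multiplies $B$ by a rational function $R$ that is unimodular on $\R$, with $R(x)=c_0+c_1/x+O(x^{-2})$. For any $\delta>0$ the function
$$
R_1(x)=c_0+\frac{c_1}x\Big(1-\frac{\sin\delta x}{\delta x}\Big)
$$
is entire of type at most $\delta$ and bounded on $\R$, and $R-R_1\in L^1$. Hence $B-\beta\in L^1$ implies $BR-\beta R_1\in L^1$.
\end{proof}

\section{Potentials with prescribed resonances}\label{S5}

The next proposition is the main step of the construction. Its last assertion is needed only in Section \ref{S6}.

\begin{proposition}\label{Pmain}
Let $D(\Lambda)$ and $\sigma(\Lambda)$ be finite, and let $\tau(\Lambda)<t<2\gamma$. Then some $F\in\cM(\gamma)$ vanishes on $\Lambda$. Suppose in addition that, for some $\theta_0\in(0,1)$,
\begin{equation}\label{decay}
\liminf_{x\to\pm\infty}\frac{(t\theta_0-2D\ath\theta_0)\,d(x)}{\log|x|}>2 .
\end{equation}
Then $F$ can be chosen with $F(x)-1=O(x^{-2})$.
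\end{proposition}

\begin{proof}
By Lemma \ref{Lreal} iii) we may assume that $\Lambda$ is infinite. Fix $\ve>0$ with $t+4\ve\le2\gamma$, and put $T=t+\ve$. Take a Schwartz function $\chi$ with $\hat\chi=1$ on $[-T,0]$ and with compact spectrum contained in $(-\infty,\ve]$. Put
$$
Qg=g-\chi*g,\qquad c_0=1+2\int_\R(1+s^2)|\chi(s)|\,ds .
$$
The operator $Q$ has norm at most $c_0$ in $L^1$, in $L^\infty$, and with respect to the norm $\sup(1+x^2)|g(x)|$.

\emph{Step 1: an approximate solution.} Lemma \ref{Ltau} gives $t>2D$. Choose $D_1>D$ and $\theta\in(0,1)$ with $2D_1\ath\theta\le t\theta$, and put $h=4c_0/\ve$. The series for $P_\Lambda$ converges uniformly on compact sets, and $|\Im\lambda_n|\to\infty$. We can therefore delete finitely many points so that the remaining sequence $\Lambda_1$ satisfies $P_{\Lambda_1}\le D_1$ on all of $\R$ and lies in $\{\Im\lambda\le-h/\theta\}$. Let $B_1$ be its Blaschke product, and put
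$$
\beta=V*\ol B_1,\qquad v=1-B_1\beta=B_1(\ol B_1-V*\ol B_1)\qquad\text{on }\R .
$$
By \eqref{Blow}, $|e^{itz}/B_1(z)|\le1$ for $0\le\Im z\le h$. Lemma \ref{Lcont} with $\Gamma=\R+ih$ gives
$$
\|v\|_\infty\le\frac1{\ve h}=\frac1{4c_0}.
$$
Since $\tau(\Lambda_1)<t$, we can write $\ol B_1=\beta_0+\ell$, where $\ell\in L^1$ and $\beta_0$ is bounded with spectrum in $(-t,t)$. Then $V*\beta_0=\beta_0$, so $v=B_1(\ell-V*\ell)\in L^1$. The spectrum of $\beta$ lies in $[-T,0]$. Hence $e^{iTx}\beta\in H^\infty$ and $e^{iTx}v\in H^1\cap H^\infty$.

\emph{Step 2: an exact solution.} If $g\in H^\infty$, then $vg\in L^1\cap L^\infty$ has spectrum in $[-T,\infty)$. By the choice of $\chi$, it follows that $Q(vg)\in H^1\cap H^\infty$. The map $g\mapsto Q(vg)$ has norm at most $1/4$ in $L^1$ and in $L^\infty$. Thus the Neumann series gives a solution of
$$
k=Q(v(1+k)),\qquad k\in H^1\cap H^\infty,\qquad\|k\|_\infty\le\tfrac13 .
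$$
Define
\begin{equation}\label{E}
E=(1-v)(1+k)=1-\chi*(v(1+k)).
\end{equation}
The first expression shows that $|E|\ge\frac34\cdot\frac23=\frac12$ on $\R$. The second shows that $E-1\in L^1$ and that $E$ has spectrum in $[-T,\ve]$. In particular, $E$ is entire. On $\R$ we have
$$
e^{iTx}E=B_1\cdot(e^{iTx}\beta)\cdot(1+k).
$$
The left side and the three factors on the right belong to $H^\infty$, so this identity holds in $\C_+$. Hence $E^*$ vanishes on $\Lambda_1$.

\emph{Step 3: the inequality $F\ge1$.} The function $f=EE^*-1$ has type at most $t+2\ve$. On $\R$ it is integrable and satisfies $1+f\ge\frac14$. It is reproduced by a de la Vall\'ee Poussin kernel of larger type, so $|f|\le C(1+x^2)^{-1}*|f|$. The function
$$
\Omega(z)=\frac{\cosh\ve-\cos\ve z}{1+z^2}
$$
is entire of type $\ve$, and is comparable to $(1+x^2)^{-1}$ on $\R$. For a large constant $C_1$, the function $w=C_1\Omega*|f|$ is thus integrable, has type at most $\ve$, and satisfies $w\ge4|f|$. Consequently
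$$
(1+f)(1+w)\ge1+f+w/4\ge1\qquad\text{on }\R .
$$
So $(1+f)(1+w)$ belongs to $\cM((t+3\ve)/2)$ and vanishes on $\Lambda_1$. Multiply it by a function from $\cM(\ve/2)$ that vanishes at the deleted points, as given by Lemma \ref{Lreal} iii). The product is the required $F$.

\emph{Step 4: decay.} Assume \eqref{decay}, and let $\Gamma$ be the graph of $\theta_0d$. We have $|B_1|\ge|B|$ in $\C_+$. So by \eqref{Blow}, $e^{itz}/B_1(z)$ is bounded between $\R$ and $\Gamma$, and is $O(|\operatorname{Re}z|^{-2})$ on $\Gamma$. Then \eqref{cont} gives $v(x)=O(x^{-2})$. The Neumann series for $k$ now converges in the weighted norm as well. It follows in turn that $k$, $E-1$, $f$, $w$ and $F-1$ are $O(x^{-2})$.
\end{proof}

Our examples have the following form. Take $D>0$, positive integers $m_k$ and positive numbers $x_k$, $k\ge1$. Put
\begin{equation}\label{cl}
h_k=\frac{m_k}D,\qquad\mu_k=x_k-ih_k,\qquad\text{and assume}\quad x_{k+1}\ge4x_k,\quad\sum_k\frac{h_k^2}{x_k^2}<\infty .
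\end{equation}
Let $\Lambda$ consist of the points $\mu_k$ with multiplicities $m_k$. Then $D(\Lambda)=D$. Indeed, $P_\Lambda(x)=D\sum h_k^2/|x-\mu_k|^2$. For each $x$, at most one $k$ satisfies $|x-x_k|<x_k/2$. The corresponding term is at most $D$, with equality at $x=x_k$. The sum of the other terms tends to zero as $|x|\to\infty$, by dominated convergence.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\Lambda\subset\Res(q)$, where $q$ satisfies Condition A. Then $D\le\gamma$ by \eqref{Plim}, and $\sigma\le\gamma$ by Theorem \ref{T1}. The function $F=aa^*$ vanishes at the points $\ol\lambda_n$, so $g=e^{2i\gamma z}F/B\in H^\infty$. On $\R$ we have $BF=e^{2i\gamma x}\ol g$, so the spectrum of $BF$ lies in $(-\infty,2\gamma]$. It also lies in $[-2\gamma,\infty)$, since $B\in H^\infty$. As $B-BF\in L^1$, we conclude that $\tau(\Lambda)\le2\gamma$.

Conversely, let $D$ and $\sigma$ be finite. Then $\tau(\Lambda)<\infty$ by Lemma \ref{Ltau}. Given $\gamma>\tau(\Lambda)/2$, choose $\gamma_0$ between these two numbers. Proposition \ref{Pmain} gives $F\in\cM(\gamma_0)$ vanishing on $\Lambda$, and Lemma \ref{Lreal} ii) gives the potential. This proves i) and ii). Together with Lemma \ref{Ltau} it also proves \eqref{bounds}. The two special cases follow by letting $\theta\to0$ and $\theta\to1$.

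It remains to show that the upper bound is attained. Given $D,\sigma>0$, take in \eqref{cl}
$$
x_k=4^k,\qquad m_k=\Big\lceil\frac D{2\sigma}\log(k+1)\Big\rceil .
$$
Then $D(\Lambda)=D$ and $\sigma(\Lambda)=\sigma$. Let $\gamma>\gamma_*\ge D$, and let $F\in\cM(\gamma)$ vanish on $\Lambda$. Put
$$
\zeta_k(z)=\frac{z-\ol\mu_k}{z-\mu_k},\qquad g_k(z)=\frac{h_ke^{2i\gamma z}}{(z-\mu_k)^2\,\zeta_k(z)^{m_k}} .
$$
Since $Fg_k\in H^1$, we have $\int_\R Fg_k=0$. Also $\sum_k|g_k|\le P_\Lambda$ is bounded on $\R$. Hence the numbers $J_k=|\int_\R g_k|=|\int_\R(F-1)g_k|$ have a finite sum.

The substitution $\zeta=\zeta_k(z)$ gives, for any $0<\rho<1$,
$$
J_k=\frac12\bigg|\oint_{|\zeta|=\rho}G(\zeta)^{m_k}d\zeta\bigg|,\qquad G(\zeta)=\frac1\zeta\exp\Big(-\frac{2\gamma}D\cdot\frac{1+\zeta}{1-\zeta}\Big).
$$
Take $\theta=(1-D/\gamma)^{1/2}$ and $\rho=(1-\theta)/(1+\theta)$. Then $G'(-\rho)=0$. On the circle, $|G|$ attains its maximum only at $-\rho$, and this maximum is nondegenerate. Laplace's method gives
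$$
J_k\asymp m_k^{-1/2}|G(-\rho)|^{m_k}=m_k^{-1/2}e^{-2h_k(\gamma\theta-D\ath\theta)}.
$$
Since $h_k=(2\sigma)^{-1}\log k+O(1)$, the convergence of $\sum J_k$ forces $\gamma\theta-D\ath\theta\ge\sigma$. So every $\gamma>\gamma_*$ is at least the right side of \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Each point $\lambda$ of the disc in i) that lies in $\C_-$ satisfies $|\Im\lambda|/|x-\lambda|^2\ge1/(2\rho)$. The upper bound therefore follows from \eqref{Plim}.

For the other claims use \eqref{cl} with $D<\gamma$ and $m_k\ge k$. Then $\sigma(\Lambda)=0$, so Theorem \ref{T2} gives a potential with $\Lambda\subset\Res(q)$.

With $x=x_k$ and $\rho=h_k/2$, the disc contains at least $m_k=2D\rho$ resonances. Since $D$ can be arbitrarily close to $\gamma$, this completes i).

For ii), put $m_k=\lfloor2^{-k}x_k\rfloor$, and take $x_k$ so large that $m_k\ge k$ and $m_k\ge k\,\omega(|\mu_k|)$. The function $\cN$ jumps by at least $m_k$ at $r=|\mu_k|$. Hence one of the one-sided limits of $|\cN(r)-2\gamma r/\pi|$ at this point is at least $m_k/2$.

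For iii), put $m_k=k$, and take $x_k$ so large that $h(|\mu_k|)\ge h_k$.
\end{proof}

\noindent{\bf Remark.} Let $q$ satisfy Condition A. By \eqref{Plim}, $\gamma_*(\Res(q))=\gamma$, and this infimum is attained. Adding one point to $\Res(q)$ does not change $\gamma_*$, by Lemma \ref{Lreal}, but the infimum is then not attained. Indeed, if $F\in\cM(\gamma)$ vanishes on $\Res(q)$, then $F/(aa^*)$ is an entire function of type zero that is bounded on $\R$. It is therefore constant, and $F$ has no further zeros.

\section{Schr\"odinger operators on the half-line}\label{S6}

We use Korotyaev's description of Jost functions \cite[Theorem 1.1]{K04}. The Jost function of a real $p\in L^1$ supported in $[0,\gamma]$ has the form
\begin{equation}\label{jost}
\mathcal J(z)=1+\frac1{2iz}\int_0^\gamma G(s)(e^{2izs}-1)\,ds,\qquad G\in L^1(0,\gamma)\ \text{real}.
\end{equation}
Conversely, every function of this form without zeros in $\ol\C_+$ is the Jost function of such a potential.

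\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{jost}, every resonance satisfies $|\lambda|\le\|G\|_1e^{2\gamma|\Im\lambda|}$. Moreover, $\mathcal J$ has finitely many zeros in $\ol\C_+$, and $\mathcal J\to1$, $\mathcal J'\to0$ along $\R$. The Hadamard factorization then gives $D(\Lambda)\le\gamma$, as in the proof of \eqref{Plim}. This proves the necessity of \eqref{gap} and the lower bound for the support.

Now assume \eqref{gap}. Adjoining the points $-\ol\lambda_n$ if necessary, we may suppose that $\Lambda$ is symmetric. From \eqref{gap} we get $\sum|\lambda_n|^{-2}<\infty$, and hence $\sigma(\Lambda)<\infty$. Also $d(x)\ge c\log|x|$ for large $|x|$, with some $c>0$. Thus both $t>\tau(\Lambda)$ and \eqref{decay} hold for large $t$. If the lower limit in \eqref{gap} is $+\infty$, then $\sigma=0$, $\tau=2D$ and $d(x)/\log|x|\to\infty$. In that case both conditions hold for every $t>2D$, with $\theta_0$ small.

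Fix such a $t$ and any $\gamma>t/2$. It suffices to construct $p$ supported in $[0,\gamma]$. Proposition \ref{Pmain} gives $F\in\cM(\gamma)$ that vanishes on $\Lambda$ and satisfies $F(x)-1=O(x^{-2})$. Since $F=F^*$ and $\Lambda$ is symmetric, the function $(F(z)+F(-z))/2$ has the same properties. So we may take $F$ even. By Lemma \ref{Lreal} i), $F=aa^*$, where $a$ has the form \eqref{ab} with some $\gamma_1\le\gamma$ in place of $\gamma$. The function $a$ vanishes on $\Lambda$ and has no zeros in $\ol\C_+$. We show that it has the form \eqref{jost}.

The function $L=\log a$ is bounded in $\ol\C_+$ and tends to zero at infinity. Its real part on $\R$ is $\frac12\log F$. Hence, for $z\in\C_+$,
$$
L(z)=\frac1{2\pi i}\int_\R\frac{\log F(s)}{s-z}\,ds,\qquad zL(z)=\mathrm{const}+\frac1{2\pi i}\int_\R\frac{s\log F(s)}{s-z}\,ds .
$$
Both $\log F$ and $s\log F$ belong to $L^2(\R)$. Therefore $L\in H^2\cap H^\infty$ and $zL\in\C+H^2$. Since $a-1=L+O(|L|^2)$, it follows that $2ix(a(x)-1)-c_1\in L^2(\R)$ for some constant $c_1$. This function has spectrum in $[0,2\gamma]$, so it equals $\int_0^\gamma G(s)e^{2ixs}ds$ with $G\in L^2(0,\gamma)$. Setting $x=0$ gives $c_1=-\int G$. Finally, $F$ is even, so $a^*(-z)=a(z)$ and $G$ is real. Thus $a$ has the form \eqref{jost}, and it is the Jost function of the required potential.
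\end{proof}

\end{document}
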